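\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array}
\usepackage[linesnumbered,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DontPrintSemicolon
\SetKwInput{KwInput}{Input}
\RestyleAlgo{boxruled}

\newcommand{\yes}{\texttt{yes}}
\newcommand{\no}{\texttt{no}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\level}{\mathrm{level}}
\newcommand{\Vout}{V^{+}}
\newcommand{\Vin}{V^{-}}

\title{Reconstructing monotone and Lipschitz functions locally\\ with a near-optimal number of changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
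\maketitle

\begin{abstract}
Local reconstruction asks for query access to a corrected version $g$ of a function $f$. The function $g$ must satisfy a prescribed property, and each of its values must be computed from a few values of $f$ and a short shared random seed. The error blow-up of such a ``filter'' is the ratio between the number of values that it changes and the least number that have to be changed.

In 2010, Saks and Seshadhri gave a monotonicity filter for real-valued functions over $\{1,\ldots,n\}^d$, with polylogarithmically many lookups for a fixed $d$ and with blow-up $2^{O(d^2)}$. For the Lipschitz property, the polylogarithmic filter of Jha and Raskhodnikova comes with no bound on its blow-up.

We show that blow-up $1+\epsilon$ is attainable with polylogarithmically many lookups, for every fixed $d$ and $\epsilon>0$ and with no restriction on the range. This holds for monotonicity, for the Lipschitz property, and for every other property defined by bounds on the partial derivatives. It follows that all these properties have fully tolerant tests of polylogarithmic query complexity.

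The main tool is a sparse substitute for the violation graph, defined by a single random sample of offsets. We prove that every vertex cover of the sparse graph can be locally turned into a correction of $f$ of nearly the same size.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

A large table of numbers is often supposed to obey a structural law, such as being sorted or changing slowly, and the programs that read it may depend on this. If some entries are corrupted, we would like to repair the table while keeping as many entries as we can. When the table is too large to be read, the repair has to be done on demand, one entry at a time.

This task was introduced by Ailon, Chazelle, Comandur and Liu (\cite{ACCL08}), who solved it for sorted sequences using an algorithm that remembers its earlier answers. Saks and Seshadhri (\cite{SS10}) then defined {\em local filters}, which have no such memory. A local filter gets a point $x$ and a random seed, looks up a few values of $f$, and outputs $g(x)$. For a fixed seed, the answers should form one function $g$ that has the property. The {\em error blow-up} compares the Hamming distance between $f$ and $g$ with the distance of $f$ from the property.

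For monotonicity of functions $f:\{1,\ldots,n\}^d\to\mathbb R$, the filter of \cite{SS10} makes $(\log n)^{O(d)}$ lookups and has blow-up $2^{O(d^2)}$. Subsequent work showed that an exponential dependence on $d$ is needed in the number of lookups (\cite{BGJ12,AJMR15}). This left open how small the blow-up can be.

Filters for the Lipschitz property were introduced by Jha and Raskhodnikova (\cite{JR13}), motivated by data privacy. Their filter makes $O((\log n+1)^d)$ lookups and leaves Lipschitz functions unchanged, but has no guarantee on the distance for other inputs. Lange, Linder, Raskhodnikova and Vasilyan (\cite{LLRV23}) obtained blow-up $2$ for functions with range $[0,r]$, using $d^{O(r)}\poly(\log n)$ lookups. Their method, like that of \cite{LRV22} for Boolean monotonicity, runs a local maximal matching algorithm on the graph of violating pairs. The bound on the range is what keeps the degrees of this graph small.

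A closely related line of work concerns estimating the distance to a property, and tolerant testing (\cite{PRR06}). For monotonicity on the line, approximation factors close to $2$ were given in \cite{PRR06,ACCL07}, and Saks and Seshadhri (\cite{SS17}) reached $1+\epsilon$ by a recursive algorithm for the longest increasing subsequence. For general ranges in higher dimensions, the factors known to us with polylogarithmically many queries are exponential in $d$, or $O(d\log|R|)$ for a range $R$; see Fattal and Ron (\cite{FR10}). In the streaming model, a factor of $1+\epsilon$ was recently obtained for Boolean functions over a general partial order, through approximate matchings (\cite{ABC26}).

\subsection{Results and techniques}

We determine the blow-up that is attainable with polylogarithmically many lookups in a fixed dimension: it can be any constant larger than $1$. Our result holds for all the {\em bounded-derivative properties} of Chakrabarty, Dixit, Jha and Seshadhri (\cite{CDJS17}), which include monotonicity and the Lipschitz property.

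The main result (Theorem \ref{thm:filter}) is a filter whose number of lookups and seed length are at most
\[
\left(\frac{d\log n}{\epsilon}\right)^{O(d/\epsilon^2)}\cdot\delta^{-O(1)}.
\]
Its output has the property for every seed, and its blow-up is at most $1+\epsilon$ with probability at least $1-\delta$. There is no additive error, so the guarantee is meaningful even when only a handful of values are corrupted. We deduce the same blow-up in expectation (Corollary \ref{cor:expect}), and a $(1+\epsilon)$-approximation of the distance (Corollary \ref{cor:estimate}). Blow-up exactly $1$ requires $\Omega(n)$ lookups already on the line (Observation \ref{obs:exact}). Table \ref{tab:results} compares these results with earlier ones. We note that our exponent of $\log n$ depends on $\epsilon$, and that the dependence on $1/\delta$ is polynomial rather than logarithmic. We make no claim that either is necessary.

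\begin{table}[h]
\caption{Ratios attained with $\poly(\log n)$ lookups, for fixed $d$ and $\epsilon$ and an unrestricted range}
\label{tab:results}
\begin{center}
\begin{tabular}{|l|c|m{7.3cm}|}
\hline
 & Result & Earlier work \\
\hline
\textbf{Local filters} & & \\
\hline
Monotonicity & $1+\epsilon$ & $2^{O(d^2)}$ \cite{SS10} \\
\hline
Lipschitz & $1+\epsilon$ & no bound \cite{JR13}; $2$ for a bounded range \cite{LLRV23} \\
\hline
\textbf{Distance estimation} & & \\
\hline
Monotonicity & $1+\epsilon$ & $1+\epsilon$ for $d=1$ \cite{SS17}; exponential in $d$ or $O(d\log|R|)$ in general, see \cite{FR10} \\
\hline
Lipschitz & $1+\epsilon$ & about $2$ for a bounded range \cite{LLRV23} \\
\hline
\end{tabular}
\end{center}
\end{table}

It is known that the points to be changed form a vertex cover of the violation graph (\cite{DGL99,FLN02}). This graph may have linear degrees, so local graph algorithms cannot be run on it directly. We sample polylogarithmically many offsets, a few at every dyadic scale, and keep only the violating pairs whose difference is one of them. The sample does not depend on $f$, and no search for splitting points or values takes place.

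The difficulty is that a cover of the sparse graph is chosen after the sample, and may exploit it. Our central lemma (Lemma \ref{lem:sparse}) shows that {\em every} cover $E$ leaves at most $\epsilon|E|/8$ points that are involved in a noticeable density of uncovered violations. Its proof combines the spectral expansion of random Cayley graphs (\cite{AR94}) with the fact that, at any one scale, the violation sets of nearby points are nested.

We then remove the remaining violations by a density test, and extend the surviving values to the whole grid. The plan of first sifting and then extending follows \cite{SS10}, the use of violation densities goes back to \cite{EKK00}, and the last step of the extension is essentially the filter of \cite{JR13}. To lose only a factor of $1+O(\epsilon)$ in these steps we use a covering estimate in the manner of Solyanik (\cite{Sol93}).

The last ingredient is a local algorithm for a nearly minimum vertex cover of a bipartite graph. It builds on the local simulation of short augmenting paths (\cite{NO08,YYI09}; see \cite{CR26} for recent progress) and on the layered form of K\H{o}nig's theorem (see \cite{FMS15,FK20}). We add a smoothing step, through which the error probability enters the complexity only polynomially.

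\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, $X=[n]^d$ and $N=n^d$, and assume that $n\ge4$. Logarithms are to base $2$. For $x,y\in X$, the {\em box} $B(x,y)$ is the set of points $z$ such that every $z_i$ lies between $x_i$ and $y_i$, inclusive.

\begin{definition}[bounded-derivative property, \cite{CDJS17}]
For $i\in[d]$ and $t\in[n-1]$, let $l_i(t)\in\mathbb R\cup\{-\infty\}$ and $u_i(t)\in\mathbb R\cup\{+\infty\}$ satisfy $l_i(t)\le u_i(t)$. The corresponding property $\mathcal P$ consists of all $g:X\to\mathbb R$ such that $l_i(x_i)\le g(x+e_i)-g(x)\le u_i(x_i)$ whenever $x,x+e_i\in X$.
\end{definition}

Monotonicity is the case $l_i=0$, $u_i=\infty$, and the Lipschitz property is the case $l_i=-1$, $u_i=1$. We fix such a property $\mathcal P$ for the whole paper. We let $\dist(f,g)$ be the number of points where $f$ and $g$ differ, and set $\opt(f)=\min_{g\in\mathcal P}\dist(f,g)$.

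\begin{definition}[local filter]
A {\em local filter} for $\mathcal P$ is a deterministic algorithm that takes a seed and a point $x\in X$, makes lookups to a function $f:X\to\mathbb R$, and outputs a number $g(x)$. For every $f$ and every seed we require that $g\in\mathcal P$, and that $g=f$ if $f\in\mathcal P$. The filter has {\em blow-up $b$ with error probability $\delta$} if, for every $f$, a uniformly random seed gives $\dist(f,g)\le b\cdot\opt(f)$ with probability at least $1-\delta$.
\end{definition}

Throughout, $\epsilon,\delta\in(0,1)$ are the accuracy and the error probability. We may assume that $\epsilon,\delta\ge1/N$, since otherwise our bound on the lookups allows us to read all of $f$ and output a closest member of $\mathcal P$. We use the following parameters:
\begin{equation}\label{eqn:param}
\ell=\lceil\log n\rceil,\quad h=(2\ell+1)^d,\quad \eta=\frac{\epsilon}{20d},\quad \theta=\eta^d,\quad \rho=\frac{\theta}{2^{2d+5}},\quad \lambda^2=\frac{\epsilon\rho^3}{2^{2d+11}h}.
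\end{equation}
Note that $h\le N^2$ and $\lambda\le\rho/2$, and that $h$ and $1/\lambda$ are at most $(d\log n/\epsilon)^{O(d)}$.

\subsection{Large deviation bounds}

An event holds {\em with high probability} if it fails with probability at most $N^{-c}$, where the constant $c$ can be made as large as we wish by adjusting the other constants. All our sampling estimates rely on the following bound.

\begin{lemma}[Hoeffding, \cite{Hoe63}]\label{lem:hoeffding}
The average of $r$ independent random variables with values in $[-1,1]$ deviates from its expectation by more than $t$ with probability at most $2\exp(-rt^2/2)$.
\end{lemma}

\subsection{Basic facts about violations}

As in \cite{CDJS17}, we describe $\mathcal P$ through a directed distance. Set $m(x,y)=\sum_{i\in[d]}m_i(x_i,y_i)$, where $m_i(s,s)=0$, and for $s<t$,
\[
m_i(t,s)=\sum_{j=s}^{t-1}u_i(j),\qquad m_i(s,t)=-\sum_{j=s}^{t-1}l_i(j).
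\]
The values of $m$ lie in $\mathbb R\cup\{+\infty\}$, and they satisfy
\begin{equation}\label{eqn:triangle}
m(x,y)\le m(x,z)+m(z,y),\quad\text{with equality if }z\in B(x,y).
\end{equation}
Indeed, in each coordinate a detour through $z_i$ adds only steps that are taken once in each direction, and every such pair of steps contributes $u_i(j)-l_i(j)\ge0$.

\begin{definition}[compatibility]
Two pairs $(x,a),(y,b)\in X\times\mathbb R$ are {\em compatible} if $a-b\le m(x,y)$ and $b-a\le m(y,x)$. A set $K\subseteq X$ is {\em consistent} if the pairs $(x,f(x))$, for $x\in K$, are mutually compatible.
\end{definition}

By summing along a shortest path, $g\in\mathcal P$ if and only if all the pairs $(x,g(x))$ are mutually compatible. Also, $(x,a)$ and $(x,b)$ are compatible only if $a=b$. We will use two more facts repeatedly.

\begin{observation}\label{obs:compatible}
The following hold.
\begin{enumerate}
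\item If $z\in B(x,y)$, and $(z,c)$ is compatible with both $(x,a)$ and $(y,b)$, then $(x,a)$ and $(y,b)$ are compatible.
\item Given finitely many mutually compatible pairs $(w,c_w)$ and a point $x$, the real numbers $a$ for which $(x,a)$ is compatible with all of them form a non-empty closed interval. Its endpoints, which may be infinite, are $\max_w(c_w-m(w,x))$ and $\min_w(c_w+m(x,w))$.
\end{enumerate}
\end{observation}
\begin{proof}
For the first item, $a-b=(a-c)+(c-b)\le m(x,z)+m(z,y)=m(x,y)$, and likewise for $b-a$. For the second, the endpoints come from the definition. The interval is non-empty because $c_w-c_{w'}\le m(w,w')\le m(w,x)+m(x,w')$ for all $w,w'$.
\end{proof}

We write $x\to y$ if $f(x)-f(y)>m(x,y)$, and call such an ordered pair a {\em violation}. We set $\Vout(x)=\{y\in X:x\to y\}$, $\Vin(x)=\{y\in X:y\to x\}$ and $V(x)=\Vout(x)\cup\Vin(x)$. Our lower bound on $\opt(f)$ is the easy half of Fulkerson's proof of Dilworth's theorem (\cite{Ful56}).

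\begin{lemma}\label{lem:matching}
Suppose that there are $\nu$ violations $x\to y$, with all their first points distinct and all their second points distinct. Then $\nu\le\opt(f)$.
\end{lemma}
\begin{proof}
By \eqref{eqn:triangle} the relation $\to$ is transitive, and it is irreflexive, so it has no cycles. The given violations therefore form vertex-disjoint directed paths. By transitivity, every two points of a path form a violation, so a member of $\mathcal P$ agrees with $f$ on at most one of them. Hence a path with $j$ arcs forces at least $j$ changes.
\end{proof}

\section{Offset samples and what they measure}\label{sec:offsets}

Our algorithms look around a point through two families of sets of offsets. In the following definition, all intervals are intervals of integers.

\begin{definition}[shapes]
A {\em corner} is a product of $d$ intervals, each of the form $\pm[0,2^j)$ with $0\le j\le\ell$. A {\em shell} is a product of $d$ intervals, each either $\{0\}$ or of the form $\pm[2^j,2^{j+1})$ with $0\le j<\ell$. A {\em shape} is a corner or a shell.
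\end{definition}

There are $h$ corners and $h$ shells. Every box is approximated by them up to a factor of $2^d$.

\begin{observation}\label{obs:shapes}
For $x,y\in X$ and $B=B(x,y)$, there are corners $Q^-$ and $Q^+$ such that $x+Q^-\subseteq B\subseteq x+Q^+$, $|Q^-|\ge2^{-d}|B|$ and $|Q^+|\le2^d|B|$. Also, every corner is a disjoint union of shells.
\end{observation}
\begin{proof}
Round the number of points on each side of $B$ down, or up, to a power of two. For the last part, $[0,2^j)$ is the disjoint union of $\{0\},[1,2),\ldots,[2^{j-1},2^j)$.
\end{proof}

\begin{definition}[offset sample]
An {\em offset sample} $T$ contains, for every shape $Q$, a sequence $T_Q$ of $r=\lceil c_0\lambda^{-2}\log N\rceil$ independent uniformly random members of $Q$, where $c_0$ is a large constant. For $x\in X$ and $F\subseteq X$, we let $\mu_Q(x,F)$ be the fraction of $v\in Q$ with $x+v\in F$, and let $\mu^T_Q(x,F)$ be the corresponding fraction in $T_Q$. We write $D_Q(x,F)=\mu^T_Q(x,F)-\mu_Q(x,F)$.
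\end{definition}

An offset sample gives two guarantees. For sets that are fixed in advance, it is accurate at every point. For sets that are chosen after it, it is accurate at most points, by the abelian case of the argument of Alon and Roichman (\cite{AR94}).

\begin{lemma}\label{lem:offsets}
Fix at most $N^4$ triples $(x,Q,F)$, and then draw $T$. With high probability the following hold.
\begin{enumerate}
\item $|D_Q(x,F)|\le\lambda$ for each of the fixed triples.
\item $\sum_{x\in X}D_Q(x,F)^2\le\lambda^2|F|$ for every shape $Q$ and every set $F\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows from Lemma \ref{lem:hoeffding} and a union bound.

For the second, view $X$ as a subset of $\mathbb Z_{4n}^d$. The coordinates of an offset $v$ are less than $2n$ in absolute value, so for $x\in X$, reducing modulo $4n$ does not affect whether $x+v\in F$. Thus $D_Q(\cdot,F)$ is the restriction to $X$ of the image of the indicator of $F$ under the operator
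\[
\psi\ \mapsto\ \frac1r\sum_{v\in T_Q}\psi(\cdot+v)-\frac1{|Q|}\sum_{v\in Q}\psi(\cdot+v).
\]
The characters $\chi$ of $\mathbb Z_{4n}^d$ form an orthogonal basis of eigenvectors of this operator. The eigenvalue of $\chi$ is the difference between its averages over $T_Q$ and over $Q$. We apply Lemma \ref{lem:hoeffding} to the real and the imaginary parts, and take a union bound over at most $N^3$ characters and $2h$ shapes. With high probability all the eigenvalues are at most $\lambda$ in absolute value, and the item follows from Parseval's identity.
\end{proof}

\section{Sparsifying the violation graph}\label{sec:sparse}

We now define the graph on which all the optimization takes place.

\begin{definition}[sampled violations]
A violation $x\to y$ is {\em sampled} by $T$ if $y-x$ or $x-y$ appears in $T$. The bipartite graph $H_T$ has a left and a right copy of $X$, with an edge between the left copy of $x$ and the right copy of $y$ for every sampled violation $x\to y$. A set $E\subseteq X$ is a {\em $T$-cover} if it contains a point of every sampled violation.
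\end{definition}

The degrees of $H_T$ are at most $\Delta=4hr$, and the neighbors of a vertex can be listed using $\Delta+1$ lookups. By Lemma \ref{lem:matching}, every matching in $H_T$ has at most $\opt(f)$ edges.

A $T$-cover may leave many violations uncovered. What matters to us is whether they are dense around some point.

\begin{definition}[conflicted points]
A point $x\in X\setminus E$ is {\em conflicted} with respect to $E$ if for some shell $Q$ we have $\mu_Q(x,\Vout(x)\setminus E)\ge\rho$ or $\mu_Q(x,\Vin(x)\setminus E)\ge\rho$.
\end{definition}

The next lemma bounds the number of conflicted points relative to the size of the cover, and does so for all covers at once.

\begin{lemma}\label{lem:sparse}
For every $f$, with high probability over $T$, every $T$-cover $E$ has at most $\epsilon|E|/8$ conflicted points.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma \ref{lem:offsets} for the triples $(x,Q,\Vout(x))$ and $(x,Q,\Vin(x))$, with $x\in X$ and $Q$ a shell. Let $E$ be a $T$-cover, and fix a shell $Q$ whose sides have $q_1,\ldots,q_d$ points. Call $x\in X\setminus E$ {\em bad} if $\mu_Q(x,\Vout(x)\setminus E)\ge\rho$.

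If $x\notin E$, $v\in T_Q$ and $x\to x+v$, then $x+v\in E$. Hence a bad point has $\mu^T_Q(x,\Vout(x)\setminus E)=0$, and so
\begin{equation}\label{eqn:excess}
D_Q(x,\Vout(x)\cap E)=D_Q(x,\Vout(x))-D_Q(x,\Vout(x)\setminus E)\ge-\lambda+\rho\ge\rho/2.
\end{equation}
The set $\Vout(x)\cap E$ depends on $x$. In order to use the second item of Lemma \ref{lem:offsets}, we will replace it by a member of a short list of sets.

Partition the $i$th axis into consecutive intervals of $q_i$ points, the last one possibly shorter, and call the products of these intervals {\em tiles}. For a tile $C$ let $Y=(C+Q)\cap X$. Then $|Y|\le2^d|Q|$. Also, every point $y$ belongs to at most $2^d$ of the sets $Y$, because $y-Q$ meets at most $2^d$ tiles.

Fix a tile $C$ and define a point $z$ as follows. Let $z_i$ be the largest $i$th coordinate in $C$ if the $i$th side of $Q$ is positive, and the smallest one otherwise. We claim that $z\in B(x,y)$ for all $x\in C$ and $y\in Y$. If the $i$th side is $[q_i,2q_i)$, then $x_i\le z_i<y_i$, since $C$ has at most $q_i$ points in this direction. The negative case is symmetric, and if the side is $\{0\}$ then $x_i=z_i=y_i$. By \eqref{eqn:triangle} it follows that for $x\in C$,
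\[
\Vout(x)\cap Y=\{y\in Y:\ f(y)+m(z,y)<f(x)-m(x,z)\}.
\]
Therefore, if we sort $E\cap Y$ by the key $f(y)+m(z,y)$, then $\Vout(x)\cap E\cap Y$ is a prefix of the sorted list for every $x\in C$.

Call a non-empty prefix {\em round} if its length is a multiple of $\lceil\rho|Q|/4\rceil$, or if it is the whole list. There are at most $4|Y|/(\rho|Q|)+1\le2^{d+3}/\rho$ round prefixes. Let $x\in C$ be bad. The quantity $D_Q(x,\cdot)$ depends only on the part of its argument inside $Y$, so \eqref{eqn:excess} holds for the prefix $\Vout(x)\cap E\cap Y$, which in particular is non-empty. Extend it to a round prefix $F$ by adding fewer than $\rho|Q|/4$ points. This does not decrease $\mu^T_Q(x,\cdot)$, and it increases $\mu_Q(x,\cdot)$ by less than $\rho/4$. Hence $D_Q(x,F)\ge\rho/4$.

By the second item of Lemma \ref{lem:offsets}, for any one $F$ at most $16\lambda^2|F|/\rho^2$ points satisfy this inequality. So $C$ contains at most $2^{d+7}\lambda^2|E\cap Y|/\rho^3$ bad points, and all the tiles together contain at most $2^{2d+7}\lambda^2|E|/\rho^3$.

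The same argument applies to $\Vin$, with the list sorted in decreasing order of $f(y)-m(y,z)$. Summing over the two directions and the $h$ shells, the number of conflicted points is at most $2^{2d+8}h\lambda^2|E|/\rho^3$, which by \eqref{eqn:param} equals $\epsilon|E|/8$.
\end{proof}

To obtain a small $T$-cover we use the following general lemma, whose proof is given in Section \ref{sec:cover}.

\begin{lemma}\label{lem:cover}
Let $H$ be a bipartite graph with known sides of $N$ vertices each, degrees at most $\Delta$ (where $\Delta\ge2$), and maximum matching size $\nu$. Let $2\le k\le\poly(N)$ be an integer. There is an algorithm that, given a seed, answers membership queries to a set $Z$ of vertices that is determined by $H$ and the seed, such that the following hold.
\begin{enumerate}
\item With high probability, $Z$ is a vertex cover of $H$ and $|Z|\le2\nu$.
\item The probability that $|Z|>(1+3/k)\nu$ is at most $\delta/2+N^{-c}$, where $c$ is an arbitrarily large constant.
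\item The seed length, and the number of adjacency lists read for one answer, are at most $(\Delta\log N)^{O(k^2)}\delta^{-O(1)}$.
\end{enumerate}
\end{lemma}

\section{Sifting the uncovered points}\label{sec:sift}

Our next goal is to find a consistent set that contains nearly all of $X\setminus E$. By Observation \ref{obs:compatible}, two points are compatible as soon as their box contains a point compatible with both. We therefore want their box to contain many uncovered points. The following discrete form of Solyanik's estimate (\cite{Sol93}) shows that asking for this costs very little.

\begin{lemma}\label{lem:core}
Every $S\subseteq X$ has a subset $\core(S)$ with $|X\setminus\core(S)|\le(1+\epsilon/8)|X\setminus S|$, such that $|S\cap B(x,y)|\ge\theta|B(x,y)|$ for all $x\in\core(S)$ and $y\in X$.
\end{lemma}
\begin{proof}
Set $S_0=S$. For $i=1,\ldots,d$, call a segment of $X$ in direction $i$ {\em sparse} if less than an $\eta$ fraction of its points lie in $S_{i-1}$. Let $S_i$ consist of the points of $S_{i-1}$ that lie in no sparse segment in direction $i$, and define $\core(S)=S_d$.

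We claim that if $x\in S_i$, and $y$ differs from $x$ only in the first $i$ coordinates, then at least an $\eta^i$ fraction of $B(x,y)$ lies in $S$. This is clear for $i=0$. For $i>0$, consider the side of the box that starts at $x$ and runs in direction $i$. At least an $\eta$ fraction of its points lie in $S_{i-1}$, and the induction hypothesis applies to the slice of the box through each of them. This proves the claim, and the case $i=d$ is the density bound of the lemma.

For the size bound, consider a line in direction $i$, and take a minimal family of sparse segments that covers all the sparse segments of this line. By minimality, no point lies in three members of the family. Each member $I$ satisfies $|I\cap S_{i-1}|\le\frac{\eta}{1-\eta}|I\setminus S_{i-1}|$. Summing over the members and the lines gives $|X\setminus S_i|\le(1+\frac{2\eta}{1-\eta})|X\setminus S_{i-1}|$. Finally, $(1+\frac{2\eta}{1-\eta})^d\le\exp(2\epsilon/19)\le1+\epsilon/8$.
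\end{proof}

The core is used only in the analysis. Algorithm \ref{alg:sift} checks approximate versions of being in the core and of not being conflicted, using a new offset sample.

\begin{algorithm}[htpb]
\caption{Deciding membership in the sifted set $K$}
\label{alg:sift}
\KwInput{A point $x$, access to $f$ and to a set $S=X\setminus E$, an offset sample $T'$}
\lIf{$x\notin S$}{\Return{$\no$}}
\For{every corner $Q$ with $x+Q\subseteq X$}{
\lIf{$\mu^{T'}_Q(x,S)<\theta-\rho$}{\Return{$\no$}}
}
\For{every shell $Q$}{
\lIf{$\mu^{T'}_Q(x,V(x)\cap S)>3\rho$}{\Return{$\no$}}
}
\Return{$\yes$}
\end{algorithm}

In the next two lemmas $E$ is fixed before $T'$ is drawn. By the first item of Lemma \ref{lem:offsets}, with high probability every estimate made by the algorithm, for every $x$, is within $\rho$ of its true value. Both proofs assume this event. We first show that few points are lost.

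\begin{lemma}[completeness]\label{lem:sift-complete}
If $E$ has at most $\epsilon|E|/8$ conflicted points, then with high probability $|X\setminus K|\le(1+\epsilon/4)|E|$.
\end{lemma}
\begin{proof}
Let $x\in\core(S)$ be a point that is not conflicted. If $Q$ is a corner and $x+Q\subseteq X$, then $x+Q$ has the form $B(x,y)$, and so $\mu_Q(x,S)\ge\theta$. If $Q$ is a shell, then $\mu_Q(x,V(x)\cap S)<2\rho$. Hence $x$ passes all the checks, and by Lemma \ref{lem:core} we get $|X\setminus K|\le(1+\epsilon/8)|E|+\epsilon|E|/8$.
\end{proof}

We next show that no violation at all survives.

\begin{lemma}[soundness]\label{lem:sift-sound}
For every $E$, with high probability $K$ is consistent.
\end{lemma}
\begin{proof}
Let $x,y\in K$ and $B=B(x,y)$, and take $Q^-$ and $Q^+$ from Observation \ref{obs:shapes}. Since $x$ passed the check for $Q^-$,
\[
|S\cap B|\ge(\theta-2\rho)|Q^-|\ge\theta2^{-d-1}|B|.
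\]
Since $x$ passed the checks for the shells that make up $Q^+$,
\[
|V(x)\cap S\cap B|\le4\rho|Q^+|\le\theta2^{-d-3}|B|.
\]
The same bound holds for $V(y)$. Hence some $z\in S\cap B$ lies in neither $V(x)$ nor $V(y)$. The pair $(z,f(z))$ is compatible with both $(x,f(x))$ and $(y,f(y))$, and so by Observation \ref{obs:compatible} these two are compatible.
\end{proof}

\section{Extending a consistent set}\label{sec:extend}

The values of $f$ on a consistent set can always be extended to a member of $\mathcal P$. However, the allowed values at a point may be dictated by a single distant member of the set, which we cannot afford to find. We settle for keeping the values on the core.

Algorithm \ref{alg:extend} does this in two stages. Every point first gets a {\em proposed} value, which agrees with a sample of $K$ around it. The proposed values are then reconciled with each other along a fixed hierarchy, as in \cite{JR13}.

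To define the hierarchy, fix a balanced binary search tree on $[n]$. For $x\in X$, let $A(x)$ be the set of points $a$ such that every $a_i$ is an ancestor of $x_i$ or equal to it. Then $|A(x)|\le(\ell+1)^d$, and $a\in A(x)$ implies $A(a)\subseteq A(x)$. The {\em depth} of a point is the sum of the depths of its coordinates, so the members of $A(x)\setminus\{x\}$ have smaller depth than $x$. By taking the lowest common ancestor in each coordinate, we see that $A(x)\cap A(y)\cap B(x,y)$ is non-empty for all $x,y\in X$.

\begin{algorithm}[htpb]
\caption{Evaluating the extension $g$}
\label{alg:extend}
\KwInput{A point $x$, access to $f$ and to a set $K$, an offset sample $T''$}
\For{every $a\in A(x)$, in order of increasing depth}{
Let $W(a)$ be the set of points of $K$ of the form $a+v$, with $v$ in $T''$\;
Let $\phi(a)$ be the number closest to $f(a)$ such that $(a,\phi(a))$ is compatible with $(w,f(w))$ for all $w\in W(a)$; if there is none, let $\phi(a)=f(a)$\;
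Let $g(a)$ be the number closest to $\phi(a)$ such that $(a,g(a))$ is compatible with $(b,g(b))$ for all $b\in A(a)\setminus\{a\}$\;
}
\Return{$g(x)$}
\end{algorithm}

The values $\phi(a)$ and $g(a)$ do not depend on the point $x$ for which the algorithm was called, so they define functions on $X$. The second stage alone guarantees membership in $\mathcal P$.

\begin{lemma}\label{lem:extend-valid}
For every $f$, $K$ and $T''$, the function $g$ is well defined and belongs to $\mathcal P$. If $f\in\mathcal P$, then $g=f$.
\end{lemma}
\begin{proof}
We go over $X$ in order of increasing depth, and show that the pairs $(a,g(a))$ defined so far are mutually compatible. Let $x$ be the next point. All of $A(x)\setminus\{x\}$ has already been handled, so $g(x)$ exists by the second item of Observation \ref{obs:compatible}.

Let $y$ be an earlier point, and take $z\in A(x)\cap A(y)\cap B(x,y)$. We have $z\ne x$, since otherwise $y$ would be deeper than $x$. Thus $(z,g(z))$ is compatible with $(x,g(x))$ by construction, and with $(y,g(y))$ by induction. The first item of Observation \ref{obs:compatible} completes the step.

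If $f\in\mathcal P$, then $\phi=f$, and induction on the depth gives $g=f$.
\end{proof}

It remains to show that the values on the core survive both stages.

\begin{lemma}\label{lem:extend-close}
If $K$ is consistent and is fixed before $T''$ is drawn, then with high probability $g$ agrees with $f$ on $\core(K)$. In particular, $\dist(f,g)\le(1+\epsilon/8)|X\setminus K|$.
\end{lemma}
\begin{proof}
Let $x\in\core(K)$ and $a\in X$, and write $B=B(a,x)$. Take a corner $Q^+$ with $B\subseteq a+Q^+$ and $|Q^+|\le2^d|B|$. By Lemma \ref{lem:core}, $\mu_{Q^+}(a,K\cap B)\ge\theta2^{-d}>\lambda$. So by Lemma \ref{lem:offsets}, with high probability $W(a)$ contains a point $w\in B(a,x)$ for all such $x$ and $a$. We assume this from now on.

Since $K$ is consistent, a value compatible with all of $W(a)$ exists, and $\phi(a)$ is such a value. The pair $(w,f(w))$ is thus compatible with both $(a,\phi(a))$ and $(x,f(x))$. By Observation \ref{obs:compatible}, $(x,f(x))$ is compatible with $(a,\phi(a))$ for every $a\in X$.

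We now show by induction on the depth of $a$ that $(x,f(x))$ is also compatible with $(a,g(a))$. There is nothing to prove if $g(a)=\phi(a)$. If $g(a)<\phi(a)$, then $g(a)-f(x)<\phi(a)-f(x)\le m(a,x)$. Also, $g(a)$ is then the upper endpoint of its allowed interval, so $g(a)=g(b)+m(a,b)$ for some $b\in A(a)\setminus\{a\}$ with $m(a,b)$ finite. By the induction hypothesis and \eqref{eqn:triangle},
\[
f(x)-g(a)=f(x)-g(b)-m(a,b)\le m(x,b)-m(a,b)\le m(x,a).
\]
The case $g(a)>\phi(a)$ is symmetric. Taking $a=x$ gives $g(x)=f(x)$, and the bound on the distance follows from Lemma \ref{lem:core}.
\end{proof}

\section{Reconstructing functions and estimating their distance}\label{sec:filter}

All the parts of the filter are now available, and Algorithm \ref{alg:filter} combines them. None of the sets that it mentions is stored. Each membership query is answered by calling the preceding step.

\begin{algorithm}[htpb]
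\caption{A local filter for a bounded-derivative property}
\label{alg:filter}
\KwInput{A point $x$, access to $f$, parameters $\epsilon$ (accuracy) and $\delta$ (error probability), independent offset samples $T,T',T''$, an independent seed for Lemma \ref{lem:cover}}
Let $Z$ be the set given by Lemma \ref{lem:cover} for $H_T$, with $k=\lceil12/\epsilon\rceil$\;
Let $E$ be the set of points of $X$ that have at least one copy in $Z$\;
Let $K$ be the set given by Algorithm \ref{alg:sift} for $X\setminus E$ and $T'$\;
\Return{the value $g(x)$ given by Algorithm \ref{alg:extend} for $K$ and $T''$}
\end{algorithm}

We begin with the number of changed values.

\begin{lemma}\label{lem:filter-close}
With probability at least $1-\delta$, Algorithm \ref{alg:filter} gives $\dist(f,g)\le(1+\epsilon)\opt(f)$. With high probability it gives $\dist(f,g)\le3\,\opt(f)$.
\end{lemma}
\begin{proof}
With high probability $Z$ is a vertex cover of $H_T$, which makes $E$ a $T$-cover, and the conclusion of Lemma \ref{lem:sparse} holds. The set $E$ does not depend on $T'$, and $K$ does not depend on $T''$. So Lemmas \ref{lem:sift-complete}, \ref{lem:sift-sound} and \ref{lem:extend-close} apply, and with high probability
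\[
\dist(f,g)\le(1+\epsilon/8)(1+\epsilon/4)|E|\le(1+\epsilon/8)(1+\epsilon/4)|Z|.
\]
By Lemma \ref{lem:matching}, the maximum matching size of $H_T$ is at most $\opt(f)$. The first item of Lemma \ref{lem:cover} now gives the second assertion. Its second item gives $|Z|\le(1+\epsilon/4)\opt(f)$ except with probability $\delta/2+N^{-c}$, and we have $(1+\epsilon/8)(1+\epsilon/4)^2\le1+\epsilon$. Since $\delta\ge1/N$, the total failure probability is at most $\delta$ when $c$ is large enough.
\end{proof}

Next we count the lookups and the random bits.

\begin{lemma}\label{lem:filter-complexity}
The number of lookups and the seed length of Algorithm \ref{alg:filter} are at most $(d\log n/\epsilon)^{O(d/\epsilon^2)}\delta^{-O(1)}$.
\end{lemma}
\begin{proof}
By \eqref{eqn:param}, each of $h$, $r$, $\Delta$ and $\log N$ is at most $(d\log n/\epsilon)^{O(d)}$. Algorithm \ref{alg:extend} makes $O(h\Delta)$ lookups and queries to $K$. Each query to $K$ makes $O(\Delta)$ lookups and queries to $Z$. Each query to $Z$ reads $(\Delta\log N)^{O(k^2)}\delta^{-O(1)}$ adjacency lists, at $\Delta+1$ lookups per list. Multiplying these gives the bound. The size of every shape is a power of two, so the three offset samples take $O(\Delta d\ell)$ random bits. The rest of the seed is bounded in Lemma \ref{lem:cover}.
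\end{proof}

We have arrived at our main theorem.

\begin{theorem}\label{thm:filter}
For every bounded-derivative property of functions $f:[n]^d\to\mathbb R$ and all $\epsilon,\delta\in(0,1)$, there is a local filter that has blow-up $1+\epsilon$ with error probability $\delta$. Its number of lookups per query and its seed length are at most $(d\log n/\epsilon)^{O(d/\epsilon^2)}\delta^{-O(1)}$.
\end{theorem}
\begin{proof}
Algorithm \ref{alg:filter} is a local filter by Lemma \ref{lem:extend-valid}. Its blow-up is bounded in Lemma \ref{lem:filter-close}, and its complexity in Lemma \ref{lem:filter-complexity}.
\end{proof}

The same filter also has a small blow-up in expectation.

\begin{corollary}\label{cor:expect}
There is a local filter for $\mathcal P$ with $(d\log n/\epsilon)^{O(d/\epsilon^2)}$ lookups per query, such that $\mathbb E[\dist(f,g)]\le(1+\epsilon)\opt(f)$ for every $f$.
\end{corollary}
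\begin{proof}
Use the filter with both parameters set to $\epsilon/5$, which as before we may assume to be at least $1/N$. If $\opt(f)=0$ then $g=f$. Otherwise, by the two assertions of Lemma \ref{lem:filter-close}, the expectation is at most $(1+\epsilon/5)\opt(f)+(\epsilon/5)\cdot3\,\opt(f)+N^{1-c}\le(1+\epsilon)\opt(f)$.
\end{proof}

Comparing $f$ with $g$ at random points gives an estimate of the distance.

\begin{corollary}\label{cor:estimate}
Let $\alpha=\opt(f)/N$. For all $\epsilon,\gamma\in(0,1)$, using $(d\log n/\epsilon)^{O(d/\epsilon^2)}/\gamma$ queries to $f$, we can output a number that lies in $[(1-\epsilon)\alpha-\gamma,\,(1+\epsilon)\alpha+\gamma]$ with probability at least $2/3$. In particular, for every fixed $d$ and all constants $0\le\alpha_1<\alpha_2$, we can distinguish $\alpha\le\alpha_1$ from $\alpha\ge\alpha_2$ using $\poly(\log n)$ queries.
\end{corollary}
\begin{proof}
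Use Theorem \ref{thm:filter} with accuracy $\epsilon/3$ and error probability $1/6$, and let $p=\dist(f,g)/N$. We always have $p\ge\alpha$, and with probability at least $5/6$ we have $p\le(1+\epsilon/3)\alpha$. Output the fraction of disagreements between $f$ and $g$ among $s=\lceil5/(\epsilon\gamma)\rceil$ uniformly random points. By Chebyshev's inequality, it deviates from $p$ by more than $\epsilon p/3+\gamma$ with probability at most $p/(s(\epsilon p/3+\gamma)^2)\le3/(4s\epsilon\gamma)<1/6$. The corollary follows since $(1+\epsilon/3)^2\le1+\epsilon$.
\end{proof}

Finally, the $\epsilon$ in the blow-up cannot be dropped.

\begin{observation}\label{obs:exact}
Let $d=1$ and let $n$ be divisible by $4$. A monotonicity filter that has blow-up $1$ with error probability $1/3$ makes $\Omega(n)$ lookups.
\end{observation}
\begin{proof}
Let $w\in\{0,1\}^{n/2}$ have weight $|w|\ne n/4$. Set $f(i)=1$ if $i\le n/2$ and $w_i=1$, set $f(i)=0$ if $n/2<i\le3n/4$, and set $f(i)=n+2-i$ at all other points. A non-decreasing subsequence contains at most one value of the third kind, and cannot contain both a $0$ and a $1$. So a longest one contains all the zeros if $|w|<n/4$, and all the ones if $|w|>n/4$. A closest monotone function $g$ therefore has $g(n/2+1)=0$ exactly when $|w|<n/4$. Thus one query to the filter computes the majority of $w$, which requires $\Omega(n)$ lookups.
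\end{proof}

\section{A local vertex cover algorithm for bipartite graphs}\label{sec:cover}

Here we prove Lemma \ref{lem:cover}. We rely on two known results.

\begin{lemma}[Ghaffari, \cite{Gha22}]\label{lem:mis}
For a graph with $N'$ vertices and degrees at most $\Delta'$, there is an algorithm with a seed of $\poly(\Delta'\log N')$ bits that answers a membership query by reading $\poly(\Delta'\log N')$ adjacency lists. With probability at least $1-(N')^{-c}$, for any desired constant $c$, its answers for all the vertices describe one maximal independent set.
\end{lemma}

\begin{lemma}[Hopcroft and Karp, \cite{HK73}]\label{lem:hk}
Suppose that a matching has no augmenting path of length less than $2j-1$, and augment it along a maximal family of vertex-disjoint augmenting paths of length $2j-1$. The result has no augmenting path of length at most $2j-1$.
\end{lemma}

Every procedure below answers $\no$ if it exceeds its query bound or meets inconsistent answers, so that $Z$ is defined for every seed. The two lemmas are combined as in \cite{NO08,YYI09}.

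\begin{lemma}\label{lem:local-matching}
Using $(\Delta\log N)^{O(k^2)}$ random bits, and as many adjacency lists per query, we can with high probability provide access to a matching $M$ of $H$ that has no augmenting path of length at most $2k-1$.
\end{lemma}
\begin{proof}
Start from the empty matching and apply Lemma \ref{lem:hk} for $j=1,\ldots,k$. In phase $j$, form an auxiliary graph whose vertices are all the sequences made of a left vertex of $H$ and $2j-1$ neighbor indices from $[\Delta]$. Two sequences are adjacent if both describe augmenting paths of the current matching, and these paths intersect. The augmenting paths in a maximal independent set of this graph form the required family. We find such a set by Lemma \ref{lem:mis}, with a new seed in each phase.

The auxiliary graph has $N\Delta^{2j-1}$ vertices and degrees $\Delta^{O(k)}$. One of its adjacency lists is computed by $\Delta^{O(k)}$ queries to $H$ and to the current matching. Whether an edge belongs to the new matching is determined by its old status and by the $\Delta^{O(k)}$ paths through it. So each of the $k$ phases multiplies the cost of a query by $(\Delta\log N)^{O(k)}$, and with high probability all of them succeed.
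\end{proof}

From now on $M$ is such a matching. Direct the edges of $M$ from right to left, and all other edges from left to right. The {\em level} of a left vertex is half its directed distance from the set of unmatched left vertices, and may be infinite. The level of an edge of $M$ is that of its left endpoint, and is at least $1$. Let $M_i$ be the set of edges of $M$ of level $i$.

\begin{observation}\label{obs:levels}
If a left vertex $x$ has level $j<k$, then every neighbor $y$ of $x$ lies on an edge of $M$ of level at most $j+1$.
\end{observation}
\begin{proof}
This is clear if $xy\in M$. Otherwise $y$ is at distance at most $2j+1\le2k-1$ from an unmatched left vertex. If $y$ were unmatched, then a shortest path to it would be augmenting. So $y$ is matched, and its partner is at distance at most $2j+2$.
\end{proof}

Every threshold $i\in[k]$ now gives a vertex cover of size $|M|+|M_i|$: take the right endpoints of the edges of $M$ of level at most $i$, and the left endpoints of those of level at least $i$. A random threshold is good in expectation, but it may be bad with probability $1/k$. Nor can we find a good threshold by sampling, since $M$ may be a tiny part of the graph. Instead, every edge will choose a threshold whose level is rare in its own vicinity, in such a way that adjacent edges nearly always agree.

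Let $\Gamma$ be the graph on the vertex set $M$ in which two distinct members are adjacent if an edge of $H$ joins them. Its degrees are at most $2\Delta$. Let $\mathcal L$ be its Laplacian, so that $(\mathcal L\psi)(e)=\sum_{e'\sim e}(\psi(e)-\psi(e'))$. Set $\tau=\delta/(8k^4)$ and $t=2/\tau^2$, and for $i\in[k]$ define $p_i:M\to\mathbb R$ by
\begin{equation}\label{eqn:smooth}
p_i+t\mathcal Lp_i=\mathbf 1_{M_i}.
\end{equation}
The matrix $P=I-\mathcal L/(2\Delta)$ describes a random walk on $\Gamma$, and for $\kappa=1/(1+2\Delta t)$ the solution of \eqref{eqn:smooth} is $p_i=\kappa\sum_{s\ge0}(1-\kappa)^sP^s\mathbf 1_{M_i}$. In other words, $p_i(e)$ is the probability that a walk from $e$, which stops with probability $\kappa$ before every step, ends in $M_i$. In particular $p_i(e)\ge0$ and $\sum_{i\in[k]}p_i(e)\le1$. We write $p(e)=(p_1(e),\ldots,p_k(e))$.

Algorithm \ref{alg:cover} picks the smallest coordinate of $p(e)$ after a shared random perturbation, which stabilizes the choice as in \cite{KV05}.

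\begin{algorithm}[htpb]
\caption{Choosing the endpoints of an edge $e\in M$ that belong to $Z$}
\label{alg:cover}
\KwInput{An edge $e\in M$, a shared uniformly random vector $\xi\in[0,1/k]^k$}
\For{every $e'$ that is equal to $e$ or adjacent to it in $\Gamma$}{
Estimate the vector $p(e')+\xi$ to within $\tau$ in every coordinate\;
Let $i(e')$ be the first index at which the estimate is smallest\;
}
\uIf{$\level(e)=i(e)$, or $i(e')\ne i(e)$ for some $e'\sim e$}{\Return{both endpoints of $e$}}
\uElseIf{$\level(e)<i(e)$}{\Return{the right endpoint of $e$}}
\Else{\Return{the left endpoint of $e$}}
\end{algorithm}

Unmatched vertices do not belong to $Z$. To estimate $p(e')$, we run $O(\tau^{-2}\log N)$ walks and cut each of them after $O(\kappa^{-1}\log(1/\tau))$ steps. The same random strings are used for all starting points, so $i(e')$ does not depend on which edge asks for it. Each coordinate of $\xi$, and each random choice of a walk, is needed only to $O(\log(\Delta/\tau))$ bits of precision. The truncation and the rounding together contribute an error of at most $\tau/2$. By Lemma \ref{lem:hoeffding} and a union bound, with high probability all the estimates have the required accuracy. This event does not depend on $\xi$, and we assume it below.

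\begin{lemma}\label{lem:cover-valid}
The set $Z$ is a vertex cover of $H$, and $|Z|\le2|M|$.
\end{lemma}
\begin{proof}
The size bound is immediate. Let $xy$ be an edge of $H$ whose left endpoint $x$ is not in $Z$. If $x$ is unmatched, then by Observation \ref{obs:levels} the vertex $y$ lies on an edge $e'\in M$ of level $1\le i(e')$, and so $y\in Z$.

Otherwise $x$ lies on an edge $e\in M$ with $\level(e)<i(e)$, all of whose neighbors in $\Gamma$ chose the threshold $i(e)$. By Observation \ref{obs:levels}, $y$ lies on an edge $e'\in M$ of level at most $i(e)$. This edge is equal or adjacent to $e$, so $i(e')=i(e)$, and again $y\in Z$.
\end{proof}

We now bound the number of edges that contribute both of their endpoints.

\begin{lemma}\label{lem:cover-small}
With probability at least $1-\delta/2$ over $\xi$, we have $|Z|\le(1+3/k)|M|$.
\end{lemma}
\begin{proof}
Let $j(e)$ be the first index minimizing $p_i(e)+\xi_i$, which is the choice that exact estimates would give. We first show that for {\em every} $\xi$, at most $2|M|/k$ edges satisfy $\level(e)=j(e)$. By \eqref{eqn:smooth}, their number is
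\[
\sum_{e\in M}p_{j(e)}(e)+t\sum_{e\sim e'}\Big(\big(p_{j(e)}(e)-p_{j(e')}(e)\big)+\big(p_{j(e')}(e')-p_{j(e)}(e')\big)\Big),
\]
where the second sum is over unordered adjacent pairs. By the choice of $j(e)$ and $j(e')$, the two inner differences are at most $\xi_{j(e')}-\xi_{j(e)}$ and $\xi_{j(e)}-\xi_{j(e')}$ respectively. So the second sum is not positive. In the first sum, $p_{j(e)}(e)\le\min_ip_i(e)+1/k\le2/k$, which proves the claim.

Next we show that $p$ changes slowly along $\Gamma$. Take the inner product of \eqref{eqn:smooth} with $p_i$, and sum over $i$. This gives
\[
t\sum_{e\sim e'}\lVert p(e)-p(e')\rVert_2^2\le\sum_{i\in[k]}\sum_{e\in M_i}p_i(e)\le|M|.
\]
Let $\sigma(e)=\max_{e'\sim e}\lVert p(e)-p(e')\rVert_\infty$, with $\sigma(e)=0$ if $e$ is isolated. Then $\sum_e\sigma(e)^2\le2|M|/t=\tau^2|M|$, and by the Cauchy--Schwarz inequality $\sum_e\sigma(e)\le\tau|M|$.

Call $e$ {\em unstable} if two coordinates of $p(e)+\xi$ differ by at most $2(\tau+\sigma(e))$. For a given pair of coordinates this has probability at most $4k(\tau+\sigma(e))$, and there are fewer than $k^2/2$ pairs. The expected number of unstable edges is therefore at most
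\[
2k^3\sum_{e\in M}(\tau+\sigma(e))\le4k^3\tau|M|=\frac{\delta|M|}{2k}.
\]
By Markov's inequality, with probability at least $1-\delta/2$ there are at most $|M|/k$ of them.

If $e$ is not unstable, then the estimates made for $e$ and for its neighbors are all within $\tau+\sigma(e)$ of $p(e)+\xi$, and so they all select $j(e)$. Such an edge contributes both endpoints only if $\level(e)=j(e)$. Hence $|Z|\le|M|+2|M|/k+|M|/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
With high probability, Lemma \ref{lem:local-matching} provides $M$ and all the estimates are accurate. Since $|M|\le\nu$, the first two items follow from Lemmas \ref{lem:cover-valid} and \ref{lem:cover-small}.

For the third item, finding the level of an edge, or finding that it exceeds $k$, takes $\Delta^{O(k)}$ queries to $H$ and $M$. Algorithm \ref{alg:cover} performs $\poly(\Delta,k,\log N,1/\delta)$ such computations and walk steps, and uses that many random bits in addition to those for $M$. Multiplying by the cost of a query to $M$ gives the stated bound.
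\end{proof}

\end{document}
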